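\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{lemA}{Compression Lemma A}
\newtheorem*{lemB}{Compression Lemma B}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}

\title{Scarcity of finite orbits in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field and $S$ a finite set of places containing the archimedean ones. We show that a H\'enon map of degree $d$ with good reduction outside $S$ has at most $d^2+Cd$ periodic points in $K^2$, where $C$ depends only on $|S|$ and on the height of the Jacobian. The main term is optimal. More generally, we obtain $d^N+O(d^{N-1})$ for shift-like automorphisms in dimension $N$, and $O(d^N)$ for the preperiodic points of linearly coupled polynomial endomorphisms of $\PP^N$. In the opposite direction, we show that over function fields the number of bad places does not control the finite orbits of quadratic endomorphisms of $\PP^2$, nor those of H\'enon maps with non-constant Jacobian.
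\end{abstract}

\maketitle

\section{Introduction}

Our main result is the following. Throughout, $K$ is a number field, $S$ is a finite set of places of $K$ containing the archimedean ones, $s=|S|$, $R_S$ is the ring of $S$-integers, and $h$ is the absolute logarithmic height.

\begin{theorem}\label{thm:main}
Let $2\le \nu\le N$ and $b\ge0$. Let $P\in R_S[x]$ have degree $d\geq 2$, and let $c_i\in R_S$ $(i\neq\nu)$ satisfy $h(c_i)\le b$ and $c_1\ne0$. Then the automorphism
\[
f(x_1,\dots,x_N)=\Big(x_2,\dots,x_N,\;P(x_\nu)+\sum_{i\ne\nu}c_ix_i\Big)
\]
has at most
\[
d^N+C\,d^{N-1}
\]
periodic points in $R_S^N$, where $C$ is effectively computable in terms of $s$, $N$ and $b$. If the leading coefficient of $P$ is an $S$-unit, every periodic point in $K^N$ lies in $R_S^N$.
\end{theorem}

For $N=2$ these are the H\'enon maps $(x,y)\mapsto(y,P(y)-\delta x)$, of Jacobian $\delta$. For larger $N$ they include the shift-like maps of \cite{BP}. The constant $C$, which is written out in Section~\ref{sec:app}, depends neither on $P$ nor on $K$. The main term cannot be lowered, even for $K=\QQ$ and $s=1$. Indeed, if $P=(x-1)\cdots(x-d)$, $c_1=1$ and the other $c_i$ vanish, then $f$ permutes $\{1,\dots,d\}^N$.

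Recall that a point is \emph{periodic} if some iterate fixes it, and \emph{preperiodic} if its orbit is finite. The guiding problem on such points is due to Morton and Silverman \cite{MS}.

\begin{conj}[Uniform Boundedness]
The number of $K$-rational preperiodic points of an endomorphism of $\PP^N$ of degree $d\ge2$ over $K$ is bounded in terms of $N$, $d$ and $[K:\QQ]$.
\end{conj}

The analogous conjecture for H\'enon maps is stated in \cite{List}. Both are open, although Zhang \cite{Zh} has recently proved uniform boundedness for $z^d+c$, $d\ge4$, over each number field.

On $\PP^1$ much is known if the bound may depend on a set $S$ outside which the map has good reduction. Benedetto \cite{Be} for polynomials, and Yap \cite{Yap} for rational functions, obtained bounds of order $s\log s$ for fixed $d$. Canci, Troncoso and Vishkautsan \cite{CTV} studied the dependence on $d$ for fixed $s$. They proved a quadratic bound, and a linear one in the presence of a rational cycle of length at least two. Their paper is our starting point.

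Less is known in higher dimension. A prime of good reduction bounds the periods \cite{Pe}. For the maps of Theorem~\ref{thm:main} this gives a bound of order $d^{L}$, where $L$ is the largest possible period and grows with $s$. Ingram \cite{In} treated the quadratic family $(y,x+y^2+c)$ with a bounded number of bad places. Kim, Krieger, Postolache and Szeto \cite{KKPS} constructed H\'enon maps over $\QQ$ of odd degree $d$ with long cycles and at least $(d-4)^2$ integral periodic points. We know of no earlier upper bound of order $d^2$.

The method also applies to endomorphisms of $\PP^N$, where it counts tail points as well.

\begin{theorem}\label{thm:coupled}
Let $P\in R_S[x]$ have degree $d\ge2$ and leading coefficient in $R_S^*$. Let $\Gamma$ be an $N\times N$ matrix over $R_S$ whose rows all have the same sum and whose entries have height at most $bd$. Then the endomorphism of $\PP^N$ given on affine space by
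\[
F(x)=\big(P(x_1),\dots,P(x_N)\big)+\Gamma x
\]
has at most $(10s^3d+C')^N$ preperiodic points in $K^N$, where $C'$ is effectively computable in terms of $s$, $N$ and $b$.
\end{theorem}

The exponent $N$ is optimal: take a permutation matrix and a polynomial with $d$ integer roots.

These results fall short of a bound in terms of $s$ and $d$ for \emph{all} endomorphisms of $\PP^N$, and we do not remove the dependence on the Jacobian in Theorem~\ref{thm:main}. Our last result exhibits an obstacle to both. Benedetto's proof uses only local estimates and the product formula, and over global function fields it gives a bound independent of the field. In dimension two, there is no bound valid for all function fields.

\begin{theorem}\label{thm:ff}
Let $k=\QQ(\kappa)$, with $\kappa$ transcendental, and regard $k(t)$ as a function field over $k$. The following two maps are non-isotrivial and have good reduction outside $t=0,\infty$.
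\begin{enumerate}
\item The H\'enon map $f(x,y)=(y,\;y^2+\kappa(1+t^2)-tx)$. For every prime $n$ it has a point of exact period $n$ whose field of definition has only two places above $\{0,\infty\}$.
\item The endomorphism of $\PP^2$ given by
\[
F(x,y)=\Big(x^2-\big(3+(3+\kappa)t\big)x+\kappa t^2y,\;\;y^2-\big(3+(3+\kappa)t^{-1}\big)y+\kappa t^{-2}x\Big).
\]
Its fixed point $(0,0)$ has a Zariski dense backward orbit $z_1,z_2,\dots$ such that each field $k(t)(z_1,\dots,z_m)$ has only two places above $\{0,\infty\}$.
\end{enumerate}
\end{theorem}

The $n$-point lemmas of \cite{CTV} turn relations between $\mathfrak p$-adic distances into unit equations. In higher dimension such distances are greatest common divisors, and no unit equation results. We study instead the set $A$ of all coordinates of the points to be counted. At each place, $P(A)$ is hardly wider than $A$. This is an adelic version of the dynamical compression of Doyle and Hyde \cite{DH}. Writing $\lambda_v(A)$ for the logarithmic diameter of $A$ at $v$ (see Section~\ref{sec:prelim}), we prove two lemmas in which no dynamics appears.

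\begin{lemA}
Let $b\ge0$, let $P\in R_S[x]$ have degree $d\ge2$, and let $A\subset R_S$ be finite. If $\lambda_v(P(A))\le\lambda_v(A)+bd$ for all $v\in S$, then
\[
|A|\le 10s^3d+C_A(s,b).
\]
\end{lemA}

\begin{lemB}
There are constants $M=M(s)$ and $C_B=C_B(s,b)$, for $b\ge0$, with the following property. Let $P\in R_S[x]$ have degree $d\ge C_B$, and let $X\subset R_S$ be finite. If $\lambda_v(P(X))\le\lambda_v(X\setminus E)+b$ for all $v\in S$ and all sets $E$ with $|E|\le M$, then
\[
|X|\le d+C_B.
\]
\end{lemB}

The proof of Lemma A starts from the covering of preperiodic points by discs around roots, as in \cite{CG,Be}. It then uses a gap principle of the kind familiar from Thue equations \cite{BS}. Lemma B rests on the principle that a slowly growing function which preserves congruences must be algebraic; compare Perelli and Zannier \cite{PZ} for sequences of integers.

\section{Preliminaries}\label{sec:prelim}

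\begin{notation}
For a place $v$ of $K$, let $|\cdot|_v$ be the absolute value extending the usual one of $\QQ$, and fix an extension of it to $\bar K$. We write

$\ell_v(x)=\dfrac{[K_v:\QQ_v]}{[K:\QQ]}\log|x|_v$, with $\ell_v(0)=-\infty$;

$e_v=[K_v:\QQ_v]/[K:\QQ]$ for archimedean $v$, and $e_v=0$ otherwise;

$\lambda_v(X)=\max_{x,y\in X}\ell_v(x-y)$ for a finite set $X\subset K$;

$H(X)=\sum_{v\in S}\lambda_v(X)$;

$I(x,y)=\sum_{v\in S}\ell_v(x-y)=H(\{x,y\})$.
\end{notation}

We have $[K:\QQ]\le 2s$, $\sum_{v\in S}e_v=1$, $\ell_v(x)\le h(x)$ for $x\in K$, and
\begin{equation}\label{eq:tri}
\ell_v(x_1+\dots+x_j)\le\max_i\ell_v(x_i)+e_v\log j .
\end{equation}
By the product formula, $\sum_{v\in S}\ell_v(x)\ge0$ for every nonzero $x\in R_S$. In particular $I(x,y)\ge0$ for distinct $x,y\in R_S$. Note also that $H$ increases with the set.

Let $\cN(s,T)\ge 2$ be an upper bound for the number of algebraic numbers of degree at most $2s$ and height at most $T$.

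\begin{lemma}\label{lem:basic}
Let $X\subset R_S$ be finite with at least two elements.
\begin{enumerate}
\item For distinct $x,y\in X$ and $v\in S$ we have $0\le\lambda_v(X)-\ell_v(x-y)\le H(X)$.
\item If $H(X)\le T$, then $|X|\le\cN(s,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differences in (1) are nonnegative, and their sum over $S$ is $H(X)-I(x,y)$. For (2), fix distinct $x_0,x_1\in X$. For $x\in X$, the height of $(x-x_0)/(x_1-x_0)$ is the sum over all places of $\max\{\ell_v(x-x_0),\ell_v(x_1-x_0)\}$. The terms outside $S$ are nonpositive, so this height is at most $H(X)$.
\end{proof}

We shall use one result on periods.

\begin{proposition}[Pezda \cite{Pe}]\label{prop:pezda}
Let $R$ be a discrete valuation ring of characteristic zero with finite residue field. The cycles in $R^N$ of polynomial self-maps with coefficients in $R$ have length effectively bounded in terms of $N$, the size of the residue field and the absolute ramification index.
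\end{proposition}

One of the first $s$ rational primes lies below no place of $S$. Localizing at a prime of $K$ above it, we obtain a bound $L=L(s,N)$ for the length of any cycle in $R_S^N$ of a polynomial map with coefficients in $R_S$.

\section{The linear compression lemma}

\begin{proof}[Proof of Compression Lemma A]
We may assume $|A|\ge2$. Let $a$ be the leading coefficient of $P$, and put
\[
u_v(z)=\ell_v(z)+\frac{\ell_v(a)}{d-1},\qquad \Lambda_v=\max_{x,y\in A}u_v(x-y),\qquad b'=b+1 .
\]
The functions $u_v$ satisfy \eqref{eq:tri}. Since $\sum_{v\in S}\ell_v(a)\geq0$, we have
\begin{equation}\label{eq:prod}
\sum_{v\in S}u_v(x-y)\ge0\quad\text{for distinct }x,y\in A,
\end{equation}
and $H(X)\le\sum_{v\in S}\max_{x,y\in X}u_v(x-y)$ for $X\subset A$.

Fix $x_0\in A$, and let $\beta_1,\dots,\beta_d\in\bar K$ be the roots of $P-P(x_0)$, with multiplicity. For $x\in A$ the hypothesis gives
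\begin{equation}\label{eq:all}
\sum_{j=1}^d u_v(x-\beta_j)=u_v\big(P(x)-P(x_0)\big)\le\Lambda_v+bd .
\end{equation}
Let $u_{v,1}(x)\le\dots\le u_{v,d}(x)$ be the numbers $u_v(x-\beta_j)$ in increasing order.

\smallskip
\textbf{Step 1: Removing the farthest root.} We claim that
\begin{equation}\label{eq:key}
\sum_{j=1}^{d-1}u_{v,j}(x)\le bd+\log4\le b'd\qquad(x\in A,\ v\in S).
\end{equation}
Put $\Lambda'=\Lambda_v-e_v\log4$. If $u_{v,d}(x)\ge\Lambda'$, the claim follows from \eqref{eq:all}. Otherwise $u_v(x-\beta_j)<\Lambda'$ for all $j$. By \eqref{eq:tri} there is $x'\in A$ with $u_v(x-x')\ge\Lambda_v-e_v\log2$, and then $u_v(x'-\beta_j)\ge\Lambda'$ for all $j$. Applying \eqref{eq:all} to $x'$ gives $(d-1)\Lambda'\le bd+\log 4$, and the claim follows again.

Suppose $d=2$. Sort the points of $A$ according to which root is nearest at each $v\in S$. By \eqref{eq:key}, each of the $2^s$ classes has $H\le2sb'+\log2$, so Lemma~\ref{lem:basic} finishes this case. From now on $d\geq3$.

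\smallskip
\textbf{Step 2: The size of a point.} Put $m=\lfloor d/2\rfloor+1$, so that $m-1\le d/2$ and $d-m\ge d/4$. Define
\[
t(x)=\max_{v\in S}u_{v,m}(x).
\]
Any two sets of $m$ indices meet. Hence
\begin{equation}\label{eq:size}
u_w(x-y)\le\max\{t(x),t(y)\}+e_w\log2\qquad(x,y\in A,\ w\in S).
\end{equation}
Let $T_0=60sb'$. By \eqref{eq:size} and Lemma~\ref{lem:basic}, at most $\cN(s,sT_0+1)$ points satisfy $t(x)\le T_0$. It remains to bound, for each $v\in S$, the set
\[
A_v=\{x\in A: t(x)=u_{v,m}(x)>T_0\}.
\]

Say that $x\in A_v$ is \emph{close to $\beta_j$ at $w$} if $u_w(x-\beta_j)\le-s\,t(x)$. We need two facts about distinct points $x,y\in A_v$.
\begin{enumerate}
\item[(i)] If $u_v(x-\beta_j)\le0$ and $u_v(y-\beta_j)\le 0$ for some $j$, then $|t(x)-t(y)|\le2$.
\item[(ii)] If $|t(x)-t(y)|\le4$, then $x$ and $y$ are not close to the same root at the same place.
\end{enumerate}
For (i), write $x-\beta=(x-\beta_j)+(\beta_j-y)+(y-\beta)$ for each of the $m$ roots $\beta$ nearest to $y$ at $v$. This gives $t(x)\le t(y)+\log3$, and we conclude by symmetry. If (ii) failed, then with $t=\min\{t(x),t(y)\}$, inequalities \eqref{eq:prod} and \eqref{eq:size} would give
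\[
0\le-st+(s-1)(t+4)+\log2<0 .
\]

\smallskip
\textbf{Step 3: Grouping by size.} By (i) and (ii), at most $d$ points of $A_v$ are close to a root at $v$. Discard them. For a remaining point $x$, with $t=t(x)$, set
\[
J_v(x)=\{j:u_v(x-\beta_j)\le-t/5\}.
\]
The terms of \eqref{eq:key} with $j\ge m$ are at least $t$, and all terms exceed $-st$. Therefore
\[
-st\,|J_v(x)|-\frac d2\cdot\frac t5\le\sum_{j<m}u_{v,j}(x)\le b'd-\frac{dt}4\le-\frac{dt}5 ,
\]
and so $|J_v(x)|\ge d/(10s)$.

Choose a maximal family of remaining points whose sets $J_v$ are pairwise disjoint. It has at most $10s$ members. Assign every remaining point to a member whose set $J_v$ meets its own. By (i), this produces at most $10s$ groups, in each of which $t$ varies by at most $4$.

\smallskip
\textbf{Step 4: Counting one group.} By (ii), at most $(s-1)d$ points of a group are close to a root at some $w\ne v$. Discard them too. For a remaining point $x$, with $t=t(x)$, and for $w\neq v$, set
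\[
J_w(x)=\{j:u_w(x-\beta_j)\le\eta t\},\qquad \eta=\frac1{10s}.
\]
If exactly $i$ of the terms of \eqref{eq:key} at $w$ are at most $\eta t$, then $-ist+(d-1-i)\eta t\le b'd$. We have $d-1\ge2d/3$ and $b'\le\eta t/6$, so $i(s+\eta)\ge d\eta/2$. Thus $|J_w(x)|\ge d/(22s^2)$.

The box $\prod_{w\in S}J_w(x)\subset\{1,\dots,d\}^S$ therefore has at least $(d/(22s^2))^s$ elements. The boxes of two remaining points $x,y$ of the group are disjoint. Otherwise, with $t=\min\{t(x),t(y)\}$, \eqref{eq:prod} would give
\[
0\le-\frac t5+(s-1)\frac{t+4}{10s}+\log2<0 .
\]
So at most $(22s^2)^s$ points remain in the group. Altogether,
\[
|A_v|\le d+10s\big((s-1)d+(22s^2)^s\big)\le10s^2d+10s(22s^2)^s .
\]
Summing over $v\in S$ completes the proof.
\end{proof}

\section{The sharp compression lemma}

The quantity $I(x,y)$ measures the congruences between $x$ and $y$ at primes outside $S$. We first show that any large enough set has substantial congruences. They will force an interpolation determinant to vanish.

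By Ramsey's theorem there is $r=r(s)\ge3$ such that every colouring of the pairs of an $r$-element set with $(4s^2+1)^s$ colours has a monochromatic subset of size $s+1$.

\begin{lemma}\label{lem:ramsey}
Every $W\subset R_S$ with $|W|=r$ contains distinct points $x,y$ with
\[
I(x,y)\ge\frac{H(W)}{4s}-3 .
\]
\end{lemma}

\begin{proof}
Write $H=H(W)$. We may assume $H>12s$. For distinct $x,y\in W$ put $\delta_v(x,y)=\lambda_v(W)-\ell_v(x-y)$. By Lemma~\ref{lem:basic} and \eqref{eq:tri}, these numbers lie in $[0,H]$, their sum over $S$ is $H-I(x,y)$, and
\begin{equation}\label{eq:ultra}
\delta_v(x,y)\ge\min\{\delta_v(x,z),\delta_v(z,y)\}-e_v\log2 .
\end{equation}
Let $\varepsilon=1/(4s^2)$, and colour each pair by the vector $(\lfloor\delta_v/(\varepsilon H)\rfloor)_{v\in S}$. We obtain $W'\subset W$ of size $s+1$ and numbers $a_v\ge0$ such that
\[
a_v\le\delta_v(x,y)<a_v+\varepsilon H\qquad\text{for distinct }x,y\in W'.
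\]
In particular $\sum_v a_v\le H$. If every $a_v$ is less than $H/(2s)$, any pair in $W'$ has $I(x,y)\ge H-H/2-s\varepsilon H\ge H/4$, and we are done.

Otherwise fix $v$ with $a_v\ge H/(2s)>6$, and fix $x_0\in W'$. By \eqref{eq:tri}, some $z\in W$ has $\delta_v(z,x_0)\le\log2$. Then $z\notin W'$, and \eqref{eq:ultra} gives $\delta_v(z,x)\le\log4$ for all $x\in W'$. For each $w\ne v$, again by \eqref{eq:ultra}, at most one $x\in W'$ satisfies $\delta_w(z,x)\ge a_w+\varepsilon H+e_w\log2$. Choose $x\in W'$ avoiding these exceptions. Then
\[
H-I(z,x)\le\sum_{w\ne v}a_w+s\varepsilon H+\log8\le H-\frac H{4s}+3. \qedhere
\]
\end{proof}

For a finite set $U\subset R_S$ with at least three elements, and $x\in U$, define
\[
\Theta(U)=\min_{\substack{z,z'\in U\\ z\ne z'}}\ \sum_{y\in U}H(\{y,z,z'\}),\qquad
\mu_v(x)=\min_{y\in U\setminus\{x\}}\ell_v(x-y).
\]
Sums over $x\ne y$ run over ordered pairs in $U$. Put $c=1/(4sr^2)$.

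\begin{lemma}\label{lem:energy}
If $|U|=n\ge r$ and $\Theta=\Theta(U)$, then
\[
\sum_{x\ne y}I(x,y)\ge cn\Theta-n^2
\qquad\text{and}\qquad
\sum_{v\in S}\sum_{x\in U}\mu_v(x)\ge-3s\Theta-2sn .
\]
\end{lemma}

\begin{proof}
Let $\bar I$ and $\bar H$ be the averages of $H$ over the subsets of $U$ of size two and three respectively. Averaging over $z,z'$ gives $\Theta\le(n-2)\bar H+2\bar I\le n\bar H$. Since $I\geq0$, averaging Lemma~\ref{lem:ramsey} over the $r$-element subsets gives $\binom r2\bar I\ge\bar H/(4s)-3$. Hence $\bar I\ge2c\Theta/n-1$, which implies the first inequality.

For the second, let $z,z'$ attain $\Theta$, and put $\theta(x)=H(\{x,z,z'\})$. For each $w\in S$,
\[
\lambda_w(\{x,y,z,z'\})\le\lambda_w(\{x,z,z'\})+\lambda_w(\{y,z,z'\})-\ell_w(z-z')+e_w\log2 .
\]
So $H(\{x,y,z,z'\})\le\theta(x)+\theta(y)+\log2$. By Lemma~\ref{lem:basic}(1), for $x\ne y$,
\begin{equation}\label{eq:liou}
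\ell_v(x-y)\ge\ell_v(z-z')-\theta(x)-\theta(y)-\log2 .
\end{equation}

Fix $v$, and choose a nearest neighbour at $v$ for each point of $U$. Given $y\in U$, list the points $x_1,x_2,\dots$ whose chosen neighbour is $y$ by increasing distance from $y$. Put $\pi(x_1)=y$ and $\pi(x_j)=x_{j-1}$ for $j>1$. The resulting map $\pi\colon U\to U$ has no fixed point, is at most two-to-one, and satisfies $\ell_v(x-\pi(x))\le\mu_v(x)+\log2$. Applying \eqref{eq:liou} to the pairs $x,\pi(x)$, we get
\[
\sum_{x\in U}\mu_v(x)\ge n\,\ell_v(z-z')-3\Theta-n\log4 .
\]
Now sum over $v$ and use $I(z,z')\ge0$.
\end{proof}

For $P\in R_S[x]$ and $q\ge1$, write
\[
\Phi(x)=\big(1,x,\dots,x^{q-1},P(x),xP(x),\dots,x^{q-1}P(x)\big)\in K^{2q}.
\]

\begin{lemma}\label{lem:det}
Let $U\subset R_S$ have $n=2q\ge6s/c$ elements. If the vectors $\Phi(x)$, $x\in U$, are linearly independent, then
\[
\Theta(U)\le\frac4c\big(H(P(U))+2n\big).
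\]
\end{lemma}

\begin{proof}
Let $\Delta\ne0$ be the determinant of these vectors. It is unchanged if we subtract from $P$ one of its values on $U$. So we may assume $\ell_v(P(x))\le\lambda_v(P(U))$ for all $x\in U$ and $v\in S$.

Write $V(J)$ for the Vandermonde determinant of a set $J$. The determinant $\Delta$ is an alternating polynomial over $R_S$ in the elements of $U$, so $\Delta/V(U)$ is a nonzero element of $R_S$. Laplace expansion gives
\begin{equation}\label{eq:laplace}
\frac{\Delta}{V(U)}=\sum_{\substack{J\subset U\\|J|=q}}\pm\frac{\prod_{x\in J}P(x)}{R(J)},\qquad R(J)=\prod_{x\in J,\ y\in U\setminus J}(x-y).
\end{equation}
By Cauchy's determinant formula,
\[
\det\Big(\frac1{x-y}\Big)_{x\in J,\ y\in U\setminus J}=\pm\frac{V(J)V(U\setminus J)}{R(J)}=\pm\frac{V(U)}{R(J)^2}.
\]
Bounding each entry by the largest in its row, we obtain
\[
\ell_v(V(U))-2\ell_v(R(J))\le-\sum_{x\in J}\mu_v(x)+e_v\log q! .
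\]
The same holds with the sum taken over $U\setminus J$. Adding the two inequalities gives a lower bound for $\ell_v(R(J))$ which does not depend on $J$. Inserting it in \eqref{eq:laplace},
\[
4\ell_v\Big(\frac\Delta{V(U)}\Big)\le2n\lambda_v(P(U))-2\ell_v(V(U))-\sum_{x\in U}\mu_v(x)+2n^2e_v,
\]
where we used $2\log q!+4\log\binom{2q}q\le2n^2$.

Sum over $v\in S$. The left side becomes nonnegative, and $2\sum_v\ell_v(V(U))=\sum_{x\ne y}I(x,y)$. Since $n\ge r$, Lemma~\ref{lem:energy} yields
\[
(cn-3s)\,\Theta(U)\le2nH(P(U))+3n^2+2sn .
\]
The result follows because $3s\le cn/2$ and $2s\le n$.
\end{proof}

\begin{proof}[Proof of Compression Lemma B]
Put
\[
p=5s/c,\qquad M=2p,\qquad q=sM,\qquad n=2q,\qquad T=4sb+8n+5,
\]
and $C_B=q+\cN(s,T)$. We may assume $|X|>C_B$. Define
\[
\rho_v=\min_{|E|\le M}\lambda_v(X\setminus E),\qquad\rho=\sum_{v\in S}\rho_v .
\]
By hypothesis $H(P(X))\le\rho+sb$. Removing from $X$ a minimizing set for each $v$ leaves more than $\cN(s,T)$ points, and these form a set with $H\le\rho$. By Lemma~\ref{lem:basic}(2), $\rho>T$.

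For each $v\in S$ we can choose successively $p$ disjoint pairs $\{x,y\}\subset X$ with $\ell_v(x-y)\ge\rho_v$. Let $U_0$ be the union of all these pairs. Since $|U_0|\le q$, the vectors $\Phi(x)$, $x\in U_0$, are independent, as their first $q$ coordinates show.

Suppose that $\Phi(X)$ spans $K^{n}$. Then $U_0$ lies in a set $U\subset X$ of size $n$ on which $\Phi$ is independent. By Lemma~\ref{lem:det},
\begin{equation}\label{eq:upper}
\Theta:=\Theta(U)\le\frac4c(\rho+sb+2n).
\end{equation}

Let $z,z'$ attain $\Theta$, and put $\theta(x)=H(\{x,z,z'\})$. Fix $v$. Since $\theta\ge0$ has sum $\Theta$ on $U$, one of the $p$ disjoint pairs $\{x,y\}$ chosen for $v$ has $\theta(x),\theta(y)\le\Theta/p$. Moreover
\[
\lambda_v(\{x,z,z'\})-\ell_v(z-z')\le\theta(x)-I(z,z'),
\]
because the right side is the sum over $S$ of such nonnegative differences. The same holds for $y$. Hence
\[
\rho_v\le\ell_v(x-y)\le\ell_v(z-z')+\frac\Theta p-I(z,z')+e_v\log2 .
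\]
Summing over $v$ and using \eqref{eq:upper},
\[
\rho\le\frac{s\Theta}p+1\le\frac45(\rho+sb+2n)+1 .
\]
This says $\rho\le T$, a contradiction.

So $\Phi(X)$ lies in a hyperplane. That is, there are $g_0,g_1\in K[x]$ of degree less than $q$, not both zero, such that $g_0+g_1P$ vanishes on $X$. This polynomial is nonzero because $d\ge q$. Therefore $|X|\le d+q-1$.
\end{proof}

\section{Bounds on periodic and preperiodic points}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi\subset K^N$ be a finite union of cycles of $f$, and let $A$ be the set of all coordinates of its points. As $f$ shifts coordinates, a value occurring in a cycle occurs there in the $\nu$-th position. Thus for every $a\in A$ there is $x\in\Pi$ with $x_\nu=a$, and
\begin{equation}\label{eq:rec}
P(a)=f(x)_N-\sum_{i\ne\nu}c_ix_i .
\end{equation}

Suppose the leading coefficient of $P$ is an $S$-unit, and let $v\notin S$. Take $a\in A$ with $|a|_v$ maximal. If $|a|_v>1$, then \eqref{eq:rec} gives $|a|_v^d\le|a|_v$, which is absurd. This proves the last assertion of the theorem.

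Now let $\Pi\subset R_S^N$. It suffices to bound $|\Pi|$. Put $b_1=b+\log N$. Subtracting two instances of \eqref{eq:rec} gives $\lambda_v(P(A))\le\lambda_v(A)+b_1$. By Compression Lemma A,
\[
|A|\le Dd,\qquad D=10s^3+C_A(s,b_1).
\]
Write $C_B=C_B(s,b_1)$. If $d<C_B$, then $|\Pi|\le(DC_B)^N$ and we are done. Assume $d\ge C_B$.

Let $\Pi'\subset\Pi$ be a union of cycles, and let $a$ be a coordinate of one of its points. Call $a$ \emph{thin} in $\Pi'$ if there is a set $E$ with $|E|\le M$ such that, for every $x\in\Pi'$ with $x_\nu=a$, one of the $N$ numbers $x_i$ $(i\ne\nu)$ and $f(x)_N$ lies in $E$.

A thin value $a$ is the $\nu$-th coordinate of at most $NM|A|^{N-2}$ points of $\Pi'$. Indeed, each condition $x_i\in E$ leaves at most $M|A|^{N-2}$ points. So does the condition $f(x)_N\in E$: since $c_1\ne0$, equation \eqref{eq:rec} determines $x_1$ from $f(x)_N$ and the other coordinates.

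Start with $\Pi'=\Pi$. While there is a thin value, choose one and delete every cycle in which it occurs. Cycles have length at most $L$, and there are at most $|A|$ steps. So at most $NML|A|^{N-1}$ points are deleted.

Let $X$ be the set of coordinates of the points that remain. No element of $X$ is thin. Hence, for every $E$ with $|E|\le M$ and every $a\in X$, there is a relation \eqref{eq:rec} in which $f(x)_N$ and all $x_i$ $(i\ne\nu)$ lie in $X\setminus E$. It follows that
\[
\lambda_v(P(X))\le\lambda_v(X\setminus E)+b_1\qquad(v\in S).
\]
Compression Lemma B gives $|X|\le d+C_B$. We conclude that
\[
|\Pi|\le(d+C_B)^N+NML(Dd)^{N-1}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupled}]
Let $\Pi\subset K^N$ be finite with $F(\Pi)\subset\Pi$, and let $A$ be its set of coordinates. For $x\in\Pi$ we have $P(x_i)=F(x)_i-\sum_l\Gamma_{il}x_l$. As in the previous proof, this forces $A\subset R_S$.

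Fix $a\in A$. Since the row sums of $\Gamma$ agree, for $x,y\in\Pi$ and all $i,j$ we have
\[
P(x_i)-P(y_j)=\big(F(x)_i-F(y)_j\big)-\sum_l\Gamma_{il}(x_l-a)+\sum_l\Gamma_{jl}(y_l-a).
\]
Hence $\lambda_v(P(A))\le\lambda_v(A)+bd+\log(2N+1)$ for $v\in S$. Compression Lemma A bounds $|A|$ by $10s^3d+C'$, and $|\Pi|\le|A|^N$.
\end{proof}

\section{Many finite orbits with two bad places}

In both parts of Theorem~\ref{thm:ff}, good reduction outside $t=0,\infty$ is visible from the formulas. The Jacobian of $f$ is $t$, and the trace of the differential of $F$ at the origin is $-6-(3+\kappa)(t+t^{-1})$. Neither is algebraic over $k$, so the maps are non-isotrivial.

We shall show that the two bad places are inert. For this it is enough to prove that the residue degree at a place above each of them is at least the degree of the field.

\begin{proof}[Proof of Theorem~\ref{thm:ff}(1)]
Points fixed by $f^n$ correspond to solutions of
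\begin{equation}\label{eq:cyc}
x_{i+1}=x_i^2+\kappa(1+t^2)-tx_{i-1}\qquad(i\in\mathbb Z/n\mathbb Z).
\end{equation}
The leading terms of these equations are the $x_i^2$, so they define a free $k[t]$-algebra of rank $2^n$. Its fibre at $t=0$ is $k[z]/(g^n(z)-z)$, where $g(z)=z^2+\kappa$. The polynomial $g^n(z)-z$ is separable, as one sees by putting $\kappa=0$. Thus, for any extension of the place $t=0$ to $\overline{k(t)}$, reduction is a bijection from the solutions of \eqref{eq:cyc} to the roots of $g^n(z)-z$.

The two constant solutions reduce to the fixed points of $g$. Any other solution has exact period $n$, and has degree at most $2^n-2$ over $k(t)$. It reduces to a root of the dynatomic polynomial $(g^n(z)-z)/(g(z)-z)$. This polynomial has degree $2^n-2$ and is irreducible over $\mathbb C(\kappa)$, by a theorem of Bousch \cite{Bo}. So $t=0$ is inert in the field generated by the solution.

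The substitution $x_i=tX_{-i}$ turns \eqref{eq:cyc} into the same system with $t^{-1}$ in place of $t$. Hence $t=\infty$ is inert as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ff}(2)]
The point $z_1=(3(1+t),3(1+t^{-1}))$ satisfies $F(z_1)=(0,0)$. Choose $z_m=(x_m,y_m)$ with $F(z_m)=z_{m-1}$ for $m\ge2$. The field $K_m=k(t)(z_m)$ contains the coordinates of $z_1,\dots,z_m$, and $[K_m:k(t)]\le4^{m-1}$.

Fix an extension of the place $t=0$ to $\overline{k(t)}$, and put $Y_m=ty_m$. For $m\ge2$,
\begin{align*}
x_{m-1}&=x_m^2-\big(3+(3+\kappa)t\big)x_m+\kappa tY_m,\\
tY_{m-1}&=Y_m^2-(3+\kappa+3t)Y_m+\kappa x_m .
\end{align*}
By induction $x_m$ and $Y_m$ are integral: otherwise the square of the larger one would dominate its equation. Their reductions $\xi_m,\eta_m$ satisfy
\[
\xi_1=3,\qquad\xi_{m-1}=\xi_m^2-3\xi_m,\qquad\eta_m^2-(3+\kappa)\eta_m+\kappa\xi_m=0 .
\]
By Eisenstein's criterion at $3$, the number $\xi_m$ has degree $2^{m-1}$ over $\QQ$, and hence over $k$.

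The equation for $\eta_j$ has discriminant $D_j=(3+\kappa)^2-4\kappa\xi_j\in\bar\QQ[\kappa]$. For $j\ge2$ this quadratic in $\kappa$ is squarefree, since its own discriminant is $16\xi_j(\xi_j-3)\neq0$. The $D_j$ are pairwise coprime, since $D_i-D_j=4\kappa(\xi_j-\xi_i)$ and $\kappa\nmid D_j$. So $D_2,\dots,D_m$ are independent modulo squares in $\bar\QQ(\kappa)$.

The residue field of $K_m$ therefore contains $k(\xi_m,\sqrt{D_2},\dots,\sqrt{D_m})$, which has degree $4^{m-1}$ over $k$. It follows that $[K_m:k(t)]=4^{m-1}$ and that $t=0$ is inert. The symmetry $(t,x,y)\mapsto(t^{-1},y,x)$ preserves $F$ and $z_1$, and our argument applies to every backward orbit of $z_1$. So $t=\infty$ is inert too.

Finally, suppose that all the $z_m$ lie on a curve. Adding its conjugates, we get a curve $Z$ defined over $k(t)$. It contains the $4^{m-1}$ conjugates of $z_m$, all of which are sent to $z_1$ by $F^{m-1}$. Take a line through $z_1$ which is not a component of $F^{m-1}(Z)$. Its preimage under $F^{m-1}$ has degree $2^{m-1}$ and shares no component with $Z$. B\'ezout's theorem gives $4^{m-1}\le2^{m-1}\deg Z$, which fails for large $m$.
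\end{proof}

\section{Appendix}\label{sec:app}

Here are admissible values for the constants. The Ramsey number $r=r(s)$ is defined before Lemma~\ref{lem:ramsey}, and the period bound $L=L(s,N)$ after Proposition~\ref{prop:pezda}. The value of $\cN$ comes from bounding the coefficients of a minimal polynomial by its Mahler measure.
\begin{align*}
\cN(s,T)&=2s\big(2^{2s+1}e^{2sT}+1\big)^{2s+1};\\
C_A(s,b)&=10s^2(22s^2)^s+2^s\,\cN\big(s,60s^2(b+1)+1\big);\\
M(s)&=40s^2r^2;\\
C_B(s,b)&=sM+\cN(s,4sb+16sM+5).
\end{align*}
In Theorem~\ref{thm:main}, with $D=10s^3+C_A(s,b+\log N)$ and $C_B=C_B(s,b+\log N)$, one may take
\[
C=(DC_B)^N+(1+C_B)^N+NMLD^{N-1}.
\]
In Theorem~\ref{thm:coupled} one may take $C'=C_A\big(s,b+\log(2N+1)\big)$.

\end{document}
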